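\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{{}^{p}}

\title{The exact domain of the $C^{0,1}$ chain rule\\ for weak Dirichlet processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
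The $C^{0,1}$ chain rule for a c\`adl\`ag weak Dirichlet process $X$ is known when $X$ has finite, or weakly finite, quadratic variation. We replace this hypothesis by necessary and sufficient conditions. They hold as soon as the quadratic error made in predicting $X$ a short time ahead stays bounded in probability. This allows arbitrarily rough paths, and jumps which are not square summable. If covariations are computed along subdivisions and the filtration has finite jump activity, the chain rule holds for every weak Dirichlet process. Along subdivisions in a L\'evy filtration, the whole class is stable under $C^{0,1}$ maps if and only if the Gaussian part vanishes or the L\'evy measure is finite. For covariations via regularization, we determine all the continuous Gaussian Volterra processes which obey the chain rule.
\end{abstract}

\noindent{\bf Key words:} Weak Dirichlet processes; Chain rule; Calculus via regularization; Random measures; Volterra processes.

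\noindent{\small{\bf MSC 2020:} 60H05; 60G48; 60G57; 60G15}

\section{Introduction}

This paper determines which weak Dirichlet processes obey the chain rule for functions of class $C^{0,1}$.

A weak Dirichlet process is a sum $X=M+A$, where $M$ is a local martingale and $A$ has zero covariation with all continuous local martingales. The notion is due to Errami and Russo \cite{ER} for continuous processes. Its definition does not require a quadratic variation, but the calculus built on it does. Gozzi and Russo \cite{GR} proved that $F(t,X_t)$ is weak Dirichlet, and identified its martingale part, when $F\in C^{0,1}$ and $X$ is a continuous weak Dirichlet process with finite quadratic variation. Bandini and Russo \cite[Theorem 5.15]{BR1} obtained the corresponding expansion for processes with jumps. In \cite{BR2} they relaxed the hypothesis to \emph{weakly finite quadratic variation}, that is, tightness of
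\begin{equation}\label{wfqv}
\frac1\eps\int_0^T|X_{(s+\eps)\wedge T}-X_s|^2\,ds
\end{equation}
as $\eps\to0$. To our knowledge this is the weakest hypothesis under which the rule has been proved for all $F\in C^{0,1}$. The extensions to path-dependent or random $F$ in \cite{BV,FS} also assume finite quadratic variation.

Those works define covariations by regularization. One may also use sums along subdivisions, following F\"ollmer \cite{Fo}. In that framework Coquet, Jakubowski, M\'emin and S\l omi\'nski \cite[Theorem 3.2]{CJMS} proved $C^1$ stability for processes of finite energy. Theorem 3.3 of the arXiv version of their paper asserts it without energy bound when $A$ is continuous, but refers for the orthogonality of the remainder to the proof given under finite energy. We shall see that the validity of this assertion depends on the filtration.

Our first result, Theorem \ref{T:main}, holds in both frameworks and in any filtration and dimension. It says that the approximate covariations of the processes $F(\cdot,X)$ with continuous martingales converge to the expected limits as soon as they are all tight. In particular, if every $F(\cdot,X)$ is weak Dirichlet, its continuous martingale part can only be the classical one. Theorem \ref{T:jumps} adds the jump terms. It gives necessary and sufficient conditions for the whole conclusion of \cite[Theorem 5.15(i)]{BR1}.

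We then turn this criterion into explicit results. In Theorem \ref{T:innov} we show that the chain rule holds if \eqref{wfqv} becomes tight when $X_s$ is replaced by \emph{any} $\F_s$-measurable prediction of $X_{(s+\eps)\wedge T}$. We call this property \emph{finite innovation}. Unlike weakly finite quadratic variation, it is itself preserved by $C^{0,1}$ maps.

For discretizations, Theorem \ref{T:free} removes every hypothesis on $X$, provided that purely discontinuous local martingales have finite variation. This covers Brownian and Brownian--Poisson filtrations. Theorem \ref{T:levy} identifies the L\'evy filtrations in which all weak Dirichlet processes are stable under $C^{0,1}$ maps.

For regularization some hypothesis is needed even in the Brownian filtration. Theorem \ref{T:gauss} gives the exact one for Gaussian Volterra processes, in terms of the kernel. For instance, when $0<\alpha<1/2$ and $\beta>0$, the process
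\[
X_t=\int_0^t(t-u)^{-\alpha}\sin\big((t-u)^{-\beta}\big)\,dW_u
\]
is weak Dirichlet if and only if $\beta>\alpha$, and it obeys the chain rule if and only if $\beta\ge2\alpha$. Its conditional variances over short times are asymptotically independent of $\beta$, so their size cannot decide whether the rule holds. For a general process our exact condition remains the tightness criterion of Theorem \ref{T:main}.

Section \ref{S:prel} fixes the notation and contains three lemmas. Section \ref{S:main} establishes the necessary and sufficient conditions. Section \ref{S:innov} treats finite innovation and discretizations, and Section \ref{S:gauss} treats Gaussian processes. The computations for the above example are in the Appendix.

\section{Preliminaries on covariations and technical lemmas}\label{S:prel}

We fix $T>0$ and a probability space with a filtration $(\F_t)_{t\in[0,T]}$ satisfying the usual conditions. Processes are adapted and c\`adl\`ag unless otherwise stated. We write $Y^*=\sup_{t\le T}|Y_t|$, and $w(Y,\cdot)$ for the modulus of continuity of $Y$. Let $\HH$ be the Hilbert space of square integrable martingales vanishing at $0$, with $\|N\|^2=\E N_T^2$, and let $\HH^c$ be the closed subspace of continuous ones.

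The space $C^{0,1}$ consists of the continuous functions $F:[0,T]\times\R^d\to\R$ with continuous spatial gradient $\nabla F$. It carries the topology of locally uniform convergence of $F$ and $\nabla F$. The Banach space $C_b^{0,1}$ is defined by $\|F\|=\sup|F|+\sup|\nabla F|<\infty$.

We treat two frameworks together. Each is described by finite measures $m_\eps$ on $[0,T[$ and a successor map $s\mapsto s'$, which depends on $\eps$.
\begin{itemize}
\item[(R)] \emph{Regularization:} $m_\eps(ds)=ds/\eps$ and $s'=(s+\eps)\wedge T$.
\item[(D)] \emph{Discretization:} a sequence $(\pi_n)$ of deterministic subdivisions of $[0,T]$, with mesh tending to $0$, is given. For $\pi_n=\{0=t_0<\dots<t_p=T\}$ we let $\eps$ be the mesh, $m_\eps=\sum_{i<p}\delta_{t_i}$ and $t_i'=t_{i+1}$. Here the index $\eps$ stands for $n$, and $\eps\to0$ means $n\to\infty$.
\end{itemize}
Statements in which no framework is named hold in both. We set
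\[
[Y,N]_\eps(t)=\int(Y_{s'\wedge t}-Y_{s\wedge t})(N_{s'\wedge t}-N_{s\wedge t})\,m_\eps(ds).
\]
The covariation $[Y,N]$ is the limit of $[Y,N]_\eps$, uniformly in $t$ in probability (u.c.p.), if it exists. In framework (R) this is the definition of \cite{BR1}. For semimartingales it is the usual bracket, see \cite[Proposition 2.8]{BR1} and \cite[Theorem II.23]{Pr}. A family $(\xi_\eps)$ of random variables is called \emph{tight} if
\[
\lim_{\lambda\to\infty}\limsup_{\eps\to0}\P(|\xi_\eps|>\lambda)=0 .
\]

In both frameworks,
\begin{equation}\label{cover}
s'-s\le\eps,\qquad m_\eps\{s:\ s<u\le s'\}\le1\quad\text{for every }u.
\end{equation}
Let $N\in\HH$, and let $Z$ be bounded and progressively measurable. By \eqref{cover} and the ordinary and stochastic Fubini theorems,
\begin{gather}
\E\int(N_{s'}-N_s)^2\,m_\eps(ds)\le\|N\|^2,\label{energy}\\
\int Z_s(N_{s'\wedge t}-N_{s\wedge t})\,m_\eps(ds)=\int_0^t\Big(\int Z_s\one_{\{s<u\le s'\}}\,m_\eps(ds)\Big)dN_u,\label{fubini}
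\end{gather}
and the integrand on the right of \eqref{fubini} is bounded by $\sup|Z|$. If $V$ has finite variation, Fubini's theorem and dominated convergence give
\begin{equation}\label{fv}
[Y,V]_\eps(T)\longrightarrow\sum_{s\le T}\Delta Y_s\,\Delta V_s,
\end{equation}
see also \cite[Proposition 2.14]{BR1}.

\begin{definition}
A process $A$ is \textbf{orthogonal} if $[A,N]=0$ for all continuous local martingales $N$. A \textbf{weak Dirichlet process} is a sum $X=M+A$ of a local martingale and an orthogonal process. It is \textbf{special} if $A$ can be chosen predictable. For $\R^d$-valued processes these notions are understood coordinatewise.
\end{definition}

Purely discontinuous local martingales and finite variation processes are orthogonal. Hence $X$ is weak Dirichlet if and only if there is a continuous local martingale $X^c$, vanishing at $0$, such that $[X,N]=\langle X^c,N\rangle$ for all continuous local martingales $N$. By localization it suffices to test $N\in\HH^c$. The process $X^c$ is unique, and it is the continuous martingale part of $M-M_0$.

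\begin{lemma}\label{L:local}
Let $Y$ be a c\`adl\`ag function, $N$ a continuous function and $0\le\sigma\le\tau\le T$.
\begin{itemize}
\item[(i)] $\sup_t|[Y,N^\tau]_\eps(t)-[Y,N]_\eps(t\wedge\tau)|\le2Y^*w(N,\eps)$.
\item[(ii)] If $Y$ is constant on $[\sigma,\tau[$, then $\sup_t|[Y,N^\tau-N^\sigma]_\eps(t)|\le4Y^*w(N,\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the two integrands agree unless $s<\tau<s'$. In that case they differ by
\[
(Y_{s'\wedge t}-Y_{\tau\wedge t})(N_{\tau\wedge t}-N_{s\wedge t}).
\]
In (ii) the integrand vanishes unless $s<\sigma<s'$ or $s<\tau\le s'$. Both bounds now follow from \eqref{cover}.
\end{proof}

The next lemma is the classical uniform boundedness principle for convergence in probability, in bilinear form. Taking $E_1=\R$ gives the linear form.

\begin{lemma}\label{L:baire}
Let $E_1,E_2$ be Banach spaces, and let $B_n$ be bilinear maps from $E_1\times E_2$ to the real random variables, continuous in probability. Assume that the sequence $(B_n(x,y))_n$ is tight for each $(x,y)$. Then for every $\eta>0$ there is $\lambda$ such that
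\[
\P\big(|B_n(x,y)|>\lambda\|x\|\,\|y\|\big)\le\eta\qquad\text{for all }n,x,y.
\]
\end{lemma}

\begin{proof}
The sets $\{(x,y):\sup_n\P(|B_n(x,y)|>k)\le\eta/4\}$, $k\ge1$, are closed and cover $E_1\times E_2$. By Baire's theorem one of them contains all the points $(x_0+x,y_0+y)$ with $\|x\|,\|y\|\le r$, for some $x_0,y_0$ and $r>0$. Since
\[
B_n(x,y)=B_n(x_0+x,y_0+y)-B_n(x_0+x,y_0)-B_n(x_0,y_0+y)+B_n(x_0,y_0),
\]
we may take $\lambda=4k/r^2$.
\end{proof}

A \emph{predictor} is a progressively measurable process $Z$, not necessarily c\`adl\`ag. Its error in predicting $Y$ is
\[
V_\eps(Y,Z)=\int|Y_{s'}-Z_s|^2\,m_\eps(ds).
\]

\begin{lemma}\label{L:orth}
If there are predictors $Z^\eps$ with $V_\eps(A,Z^\eps)\to0$ in probability, then $A$ is orthogonal. In particular, deterministic c\`adl\`ag functions are orthogonal.
\end{lemma}

\begin{proof}
We may assume that $A$ is real-valued. Truncating $A$ and $Z^\eps$ at the levels $\pm R$ does not increase $V_\eps$, and does not change $A$ on $\{A^*\le R\}$. So we may assume $|A|,|Z^\eps|\le R$.

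Let $N\in\HH^c$. Replacing $A_{s'\wedge t}-A_{s\wedge t}$ by $A_{s'}-A_s$ changes $[A,N]_\eps(t)$ by at most $2Rw(N,\eps)$. Write
\[
A_{s'}-A_s=(A_{s'}-Z^\eps_s)+(Z^\eps_s-A_s).
\]
The first term contributes at most $\big(V_\eps(A,Z^\eps)\,[N,N]_\eps(t)\big)^{1/2}$, which tends to $0$ u.c.p. By \eqref{fubini} the second contributes $\int_0^t\varphi^\eps_u\,dN_u$, where $|\varphi^\eps|\le2R$ and, by \eqref{cover},
\[
|\varphi^\eps_u|\le V_\eps(A,Z^\eps)^{1/2}+\sup_{|a-u|,|b-u|\le\eps}|A_a-A_b|.
\]
The measure $d\langle N\rangle$ does not charge the jump times of $A$. Therefore $\E\int_0^T|\varphi^\eps_u|^2d\langle N\rangle_u\to0$, and Doob's inequality concludes the proof. For deterministic $A$, take $Z^\eps_s=A_{s'}$.
\end{proof}

\section{Stability under $C^{0,1}$ transformations}\label{S:main}

\subsection{The continuous martingale component}

\begin{theorem}\label{T:main}
Let $X$ be an $\R^d$-valued weak Dirichlet process. The following are equivalent.
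\begin{itemize}
\item[(i)] For every $F\in C^{0,1}$, the process $F(\cdot,X)$ is weak Dirichlet.
\item[(ii)] For every $F\in C^{0,1}$, the process $F(\cdot,X)-\int_0^\cdot\nabla F(s,X_{s-})\cdot dX^c_s$ is orthogonal.
\item[(iii)] For every $F\in C_b^{0,1}$ and $N\in\HH^c$, the family $[F(\cdot,X),N]_\eps(T)$ is tight.
\end{itemize}
\end{theorem}

A weak Dirichlet process with these properties will be called \textbf{stable}.

The proofs in \cite{GR,BR1} control a Taylor remainder by the quadratic variation of $X$. Instead, we collect the local Taylor remainders into a fixed number of global functions of small norm, to which Lemma \ref{L:baire} applies.

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii). Assume (iii). It suffices to prove the required convergence along a given sequence $\eps_n\to0$. We write $[\cdot,\cdot]_n$ for $[\cdot,\cdot]_{\eps_n}$.

\medskip
\emph{Step 1: a maximal estimate.} We claim that for every $\eta>0$ there is $\lambda$ such that
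\begin{equation}\label{maximal}
\limsup_n\P\Big(\sup_t|[G(\cdot,X),N]_n(t)|>a\Big)\le\eta
\end{equation}
whenever $G\in C_b^{0,1}$, $N\in\HH^c$ and $a>\lambda\|G\|\,\|N\|$.

The bilinear maps $B_n(G,N)=[G(\cdot,X),N]_n(T)$ are continuous in probability, because $m_{\eps_n}$ is finite. Let $\lambda$ be given by Lemma \ref{L:baire}, and set
\[
\tau_n=\inf\{t:|[G(\cdot,X),N]_n(t)|>a\}\wedge T .
\]
On the event in \eqref{maximal}, right continuity and Lemma \ref{L:local}(i) give
\[
|B_n(G,N^{\tau_n})|\ge a-2\|G\|\,w(N,\eps_n).
\]
Since $\|N^{\tau_n}\|\le\|N\|$ and $w(N,\eps_n)\to0$, the claim follows.

\medskip
\emph{Step 2: a decomposition of $F$.} Let $F\in C^{0,1}$ and $N\in\HH^c$. We must show that
\begin{equation}\label{goal}
[F(\cdot,X),N]_n\longrightarrow I:=\int_0^\cdot\nabla F(s,X_{s-})\cdot d\langle X^c,N\rangle_s\qquad\text{u.c.p.}
\end{equation}
On $\{X^*\le R\}$ neither side depends on the values of $F$ for $|x|>R+1$. So we may assume that $F$ has compact support. Extend $F$ to $\R^{1+d}$ by $F(t,x)=F((t\vee0)\wedge T,x)$. We measure distances in $\R^{1+d}$ with the maximum norm, and denote by $\rho$ the modulus of continuity of $\nabla F$.

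Fix a smooth function $\chi$, equal to $1$ on $[-2,2]^{1+d}$ and supported in $]-3,3[^{1+d}$. For $\delta\in\,]0,1]$ and $z=(t_z,x_z)\in\delta\Z^{1+d}$, set
\[
R_z(t,x)=\chi\Big(\frac{(t,x)-z}{\delta}\Big)\big\{F(t,x)-F(t,x_z)-\nabla F(z)\cdot(x-x_z)\big\}.
\]
Within distance $3\delta$ of $z$, the spatial gradient of the expression in braces is bounded by $\rho(3\delta)$. The expression itself is therefore bounded there by $3\sqrt d\,\delta\rho(3\delta)$. Hence $|R_z|$ and $|\nabla R_z|$ are bounded by a multiple of $\rho(3\delta)$ depending only on $\chi$ and $d$.

Split $\delta\Z^{1+d}$ into its $q=6^{1+d}$ classes $\Lambda_1,\dots,\Lambda_q$ modulo $6\delta\Z^{1+d}$. Within one class the supports of the $R_z$ are disjoint. Thus the functions $G_j=\sum_{z\in\Lambda_j}R_z$ belong to $C_b^{0,1}$, and
\begin{equation}\label{small}
\|G_j\|\le c\,\rho(3\delta),
\end{equation}
where neither $c$ nor $q$ depends on $\delta$. If $z\in\Lambda_j$ and $(t,x)$ is within distance $2\delta$ of $z$, then
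\begin{equation}\label{affine}
F(t,x)=F(t,x_z)+\nabla F(z)\cdot(x-x_z)+G_j(t,x).
\end{equation}

\medskip
\emph{Step 3: a decomposition of $N$.} Let $\sigma_0=0$ and
\[
\sigma_{k+1}=\inf\big\{t>\sigma_k:\ |(t,X_t)-(\sigma_k,X_{\sigma_k})|_\infty>\delta\big\}\wedge T .
\]
Since $X$ is c\`adl\`ag, almost surely $\sigma_k=T$ for large $k$. Let $z_k\in\delta\Z^{1+d}$ be obtained by rounding down the coordinates of $(\sigma_k,X_{\sigma_k})$. It is $\F_{\sigma_k}$-measurable, and $(t,X_t)$ stays within distance $2\delta$ of $z_k$ for $t\in[\sigma_k,\sigma_{k+1}[$. Set
\[
N^k=N^{\sigma_{k+1}}-N^{\sigma_k},\qquad N_{(j)}=\sum_k\one_{\{z_k\in\Lambda_j\}}N^k .
\]
The process $N_{(j)}$ is the integral of a predictable indicator with respect to $N$. Hence $N_{(j)}\in\HH^c$ and $\|N_{(j)}\|\le\|N\|$.

By \eqref{affine} and Lemma \ref{L:local}(ii), applied path by path on each $[\sigma_k,\sigma_{k+1}[$,
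\begin{equation}\label{split}
\begin{split}
[F(\cdot,X),N]_n={}&\sum_k[F(\cdot,x_{z_k}),N^k]_n+\sum_k\nabla F(z_k)\cdot[X,N^k]_n\\
&+\sum_{j=1}^q[G_j(\cdot,X),N_{(j)}]_n+r_n,
\end{split}
\end{equation}
where $r_n^*\to0$ a.s. The number of nonzero terms in the sums over $k$ is bounded by a finite random variable independent of $n$. Each $x_{z_k}$ takes countably many values, so the first sum tends to $0$ u.c.p.\ by Lemma \ref{L:orth}. The second sum converges u.c.p.\ to $\sum_k\nabla F(z_k)\cdot\langle X^c,N^k\rangle$. This limit differs from $I$ by at most $\rho(2\delta)S$, where $S$ is the total variation of $\langle X^c,N\rangle$.

Now let $a,\eta>0$, and take $\lambda$ from Step 1. Choose $\delta$ so small that
\[
\lambda c\,\rho(3\delta)\|N\|<a\qquad\text{and}\qquad\P(\rho(2\delta)S>a)\le\eta .
\]
By \eqref{maximal}, \eqref{small} and \eqref{split},
\[
\limsup_n\P\Big(\sup_t|[F(\cdot,X),N]_n(t)-I_t|>(q+2)a\Big)\le(q+1)\eta .
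\]
Since $q$ is fixed, this proves \eqref{goal}.
\end{proof}

\subsection{The chain rule in terms of the jump measure}

Let $\mu^X$ be the jump measure of $X$ and $\nu^X$ its compensator. We write $\pp D$ for the predictable projection of $D$. For a predictable field $U(s,x)$ with $U(s,0)=0$, set
\[
\widetilde U_s=U(s,\Delta X_s)-\int U(s,x)\,\nu^X(\{s\}\times dx),
\qquad\text{so that}\qquad
\widetilde U=U(\cdot,\Delta X)-\pp\big(U(\cdot,\Delta X)\big).
\]
The integral $U*(\mu^X-\nu^X)$ is defined when $(\sum_{s\le\cdot}\widetilde U_s^2)^{1/2}$ is locally integrable. It is then the purely discontinuous local martingale with jumps $\widetilde U$, see \cite[Section II.1d]{JS}.

Let $h(x)=x\one_{\{|x|\le1\}}$. Since $|\widetilde h|\le2$, the integral $h*(\mu^X-\nu^X)$ is defined if and only if
\begin{equation}\label{J}
\sum_{s\le T}|\widetilde h_s|^2<\infty\quad\text{a.s.}\tag{J}
\end{equation}
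For $F\in C^{0,1}$ we put
\begin{align*}
U_1^F(s,x)&=\big(F(s,X_{s-}+x)-F(s,X_{s-})\big)\one_{\{|x|\le1\}},\\
U_2^F(s,x)&=x\cdot\nabla F(s,X_{s-})\one_{\{|x|\le1\}},\\
U_3^F(s,x)&=\big(F(s,X_{s-}+x)-F(s,X_{s-})-x\cdot\nabla F(s,X_{s-})\big)\one_{\{|x|>1\}}.
\end{align*}

\begin{lemma}\label{L:jumps}
\begin{itemize}
\item[(i)] Condition \eqref{J} holds if $\sum_{s\le T}|\Delta X_s|^2<\infty$ a.s. It also holds for every special weak Dirichlet process.
\item[(ii)] Under \eqref{J}, the integrals $U_i^F*(\mu^X-\nu^X)$, $i=1,2$, are defined for all $F\in C^{0,1}$. They depend continuously on $F$ in the u.c.p.\ topology.
\end{itemize}
\end{lemma}

\begin{proof}
If $D$ is a bounded optional process vanishing outside a thin set, and $\tau$ is a stopping time, then
\begin{equation}\label{thin}
\E\sum_{0<s\le\tau}|D_s-\pp D_s|^2\le\E\sum_{0<s\le\tau}|D_s|^2 .
\end{equation}
To see this, exhaust the set where $D$ or $\pp D$ is nonzero by stopping times with disjoint graphs, each predictable or totally inaccessible. At a totally inaccessible time $\pp D$ vanishes. At a predictable time $S$ it equals $\E[D_S|\F_{S-}]$, and $\{S\le\tau\}\in\F_{S-}$.

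(i) In the first case take $D=h(\Delta X)$. If $X=M+A$ with $A$ predictable, take $D=h(\Delta X)-h(\Delta A)$, which equals $\Delta M$ except at finitely many times. In both cases $D$ is bounded, $\sum_s|D_s|^2<\infty$ and $\widetilde h=D-\pp D$. Localization and \eqref{thin} give \eqref{J}.

(ii) Let $\tau$ be the minimum of $T$ and the first time at which $|X|$ or $\sum_{s\le\cdot}|\widetilde h_s|^2$ exceeds $R$. Let $L$ be the supremum of $|\nabla F|$ on $[0,T]\times\{|x|\le R+1\}$. We can write $U_i^F(s,x)=\Phi_s(h(x))$, where $\Phi$ is predictable, $\Phi_s(0)=0$, and $\Phi_s$ is $L$-Lipschitz on the unit ball for $s\in\,]0,\tau]$. The process
\[
D=\Big(\Phi\big(h(\Delta X)\big)-\Phi\big(\pp(h(\Delta X))\big)\Big)\one_{]0,\tau]}
\]
satisfies $|D|\le L|\widetilde h|$, and $D-\pp D=\widetilde{U_i^F}$ on $]0,\tau]$. Hence \eqref{thin} yields
\[
\E\sum_{s\le\tau}\big(\widetilde{U_i^F}\big)_s^2\le L^2(R+4).
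\]
Since $\P(\tau=T)\to1$ as $R\to\infty$, the integrals are defined. Their continuity in $F$ follows from the same bound and Doob's inequality.
\end{proof}

\begin{theorem}\label{T:jumps}
Let $X=M+A$ be an $\R^d$-valued weak Dirichlet process. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is stable and satisfies \eqref{J}.
\item[(ii)] For every $F\in C^{0,1}$, the integrals in
\begin{equation}\label{chain}
\begin{split}
F(t,X_t)={}&F(0,X_0)+\int_0^t\nabla F(s,X_{s-})\cdot dM_s+U_1^F*(\mu^X-\nu^X)_t\\
&-U_2^F*(\mu^X-\nu^X)_t+U_3^F*\mu^X_t+\Gamma^F(t)
\end{split}
\end{equation}
are defined, and the process $\Gamma^F$ determined by this identity is orthogonal.
\end{itemize}
In that case $F\mapsto\Gamma^F$ is linear, and continuous for the u.c.p.\ topology. If $A$ is predictable, so is $\Gamma^F$.
\end{theorem}

\begin{proof}
The term $U_3^F*\mu^X$ is a finite sum, hence orthogonal. So (ii) implies that $X$ is stable. Applied to the coordinate functions, it also implies \eqref{J}.

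Assume (i). The integrals are defined by Lemma \ref{L:jumps}. The process $\Gamma^F$ differs from $F(\cdot,X)-\int_0^\cdot\nabla F(s,X_{s-})\cdot dX^c_s$ by a purely discontinuous local martingale and a finite variation process. It is therefore orthogonal, by Theorem \ref{T:main}.

Each of the other terms in \eqref{chain} is linear and continuous in $F$. For the compensated integrals this is Lemma \ref{L:jumps}, for the integral with respect to $M$ it is \cite[Theorem II.11]{Pr}, and for the remaining terms it holds pathwise. Finally we compute the jumps, as in \cite{BR2}:
\[
\Delta\Gamma^F(s)=\nabla F(s,X_{s-})\cdot\Delta A_s+\int(U_1^F-U_2^F)(s,x)\,\nu^X(\{s\}\times dx).
\]
If $A$ is predictable, then so is $\Delta\Gamma^F$, and hence so is $\Gamma^F$.
\end{proof}

\begin{remark}
For $d=1$ and framework (R), item (ii) and the last assertions form the conclusion of \cite[Theorem 5.15(i)]{BR1}. For special weak Dirichlet processes, stability alone is necessary and sufficient, by Lemma \ref{L:jumps}(i). The expression of $\Gamma^F$ given in \cite{BR1} for $F\in C^{1,2}$ involves $[X,X]$, and is not extended here.
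\end{remark}

\section{Processes with finite innovation}\label{S:innov}

\subsection{Definition and chain rule}

\begin{definition}
A process $X$ has \textbf{finite innovation} if for every $\eta>0$ there are $\lambda<\infty$ and predictors $Z^\eps$ such that
\[
\limsup_{\eps\to0}\P\big(V_\eps(X,Z^\eps)>\lambda\big)\le\eta .
\]
\end{definition}

A vector process has finite innovation if and only if its coordinates do. The choice $Z^\eps=X$ shows that this property follows from weakly finite quadratic variation in (R), and from finite energy in (D).

\begin{lemma}\label{L:innov}
Let $X$ have finite innovation and let $F\in C^{0,1}$. Then $F(\cdot,X)$ has finite innovation. Moreover, for every $\eta>0$ there is $\lambda$ such that
\begin{equation}\label{allN}
\limsup_{\eps\to0}\P\big(|[F(\cdot,X),N]_\eps(T)|>\lambda\|N\|\big)\le\eta\qquad\text{for all }N\in\HH .
\end{equation}
\end{lemma}

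\begin{proof}
Discarding an event $\{X^*>R\}$ of small probability, we may assume $F\in C_b^{0,1}$. The predictor $F(s',Z^\eps_s)$ of $F(\cdot,X)$ has error at most $\|F\|^2V_\eps(X,Z^\eps)$. This proves the first assertion.

For the second we use the splitting of \cite{GR,BR1}, with $Z^\eps_s$ in place of $X_s$:
\[
F(s',X_{s'})-F(s,X_s)=\big(F(s',X_{s'})-F(s',Z^\eps_s)\big)+\big(F(s',Z^\eps_s)-F(s,X_s)\big).
\]
The contribution of the first term to $[F(\cdot,X),N]_\eps(T)$ is at most
\[
\|F\|\,V_\eps(X,Z^\eps)^{1/2}\Big(\int(N_{s'}-N_s)^2\,m_\eps(ds)\Big)^{1/2}.
\]
By \eqref{fubini}, that of the second has $L^2$ norm at most $2\|F\|\,\|N\|$. We conclude by \eqref{energy} and Markov's inequality.
\end{proof}

\begin{theorem}\label{T:innov}
Let $X$ be an $\R^d$-valued weak Dirichlet process with finite innovation. Then $X$ is stable and satisfies \eqref{J}, so that all the conclusions of Theorem \ref{T:jumps} hold. For every $F\in C^{0,1}$, the process $F(\cdot,X)$ is again weak Dirichlet with finite innovation. In particular, the real weak Dirichlet processes with finite innovation form an algebra.
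\end{theorem}

\begin{proof}
Everything except \eqref{J} follows from Lemma \ref{L:innov} and Theorem \ref{T:main}.

To prove \eqref{J}, fix a coordinate $j$. Cover $\{\widetilde h\ne0\}$ by the disjoint graphs of stopping times $S_k$, each predictable or totally inaccessible. Let $L^m$ be the process $\sum_{k\le m}\widetilde h^j_{S_k}\one_{\{S_k\le\cdot\}}$ minus its compensator. It belongs to $\HH$ and has finite variation. Since $\pp\widetilde h=0$, its jumps equal $\widetilde h^j$ on the first $m$ graphs and vanish elsewhere.

Let $a>0$, and let $N$ be $L^m$ stopped when $[L^m,L^m]$ first exceeds $a$. Then $\|N\|^2\le a+4$, and
\begin{equation}\label{threeterms}
\sum_{s\le T}\Delta X^j_s\Delta N_s=[N,N]_T+\int_0^T\pp\big(h^j(\Delta X)\big)_s\,dN_s+\sum_{s\le T}\Delta X^j_s\one_{\{|\Delta X_s|>1\}}\Delta N_s .
\end{equation}
The integral has $L^2$ norm at most $\|N\|$. The last sum is bounded by $\zeta=2\sum_{s}|\Delta X_s|\one_{\{|\Delta X_s|>1\}}<\infty$.

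Given $\eta>0$, take $\lambda$ from \eqref{allN} for $F(t,x)=x^j$. By \eqref{fv}, the left side of \eqref{threeterms} exceeds $\lambda\|N\|$ with probability at most $\eta$. Therefore
\[
\P([L^m,L^m]_T>a)\le\P([N,N]_T\ge a)\le2\eta+\P\Big(\zeta\ge a-(\lambda+\eta^{-1/2})\sqrt{a+4}\Big).
\]
Letting $m\to\infty$ and then $a\to\infty$ gives $\P(\sum_s|\widetilde h^j_s|^2=\infty)\le2\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{example}
\begin{enumerate}
\item Suppose that $R_t$ is $\F_{(t-\delta)^+}$-measurable for all $t$ and some $\delta>0$, in the spirit of the strongly predictable processes of Coviello and Russo \cite{CR}. The predictor $R_{s'}$ has zero error for $\eps\le\delta$, so $R$ is orthogonal with finite innovation. Thus \eqref{chain} holds for $X=(Y,R)$, where $Y$ is any weak Dirichlet process with weakly finite quadratic variation. The paths of $R$ may be arbitrary c\`adl\`ag functions, and $\sum_s|\Delta X_s|^2$ may be infinite.
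\item Suppose that
\[
X_t-X_s=S_t-S_s+\Xi_{s,t}+J_{s,t},\qquad s\le t .
\]
Here $S$ is a semimartingale, $\Xi_{s,t}$ is $\F_s$-measurable and continuous in $(s,t)$, and $\E|J_{s,t}|^2=o(t-s)$ uniformly. Lemma \ref{L:orth} applies to $X-S$, with the predictor $X_s-S_s+\Xi_{s,s'}$. So $X$ is weak Dirichlet with finite innovation, and \eqref{chain} holds whatever the size of $\Xi$. Expansions of this kind underlie the rough stochastic differential equations of \cite{FHL}, where $\Xi$ collects the terms driven by the rough path.
\end{enumerate}
\end{example}

\subsection{The case of discretizations}

In this subsection we work in framework (D), and index by $n$. Finite innovation can then be read from the covariations. The martingale differences used below are those of the discrete Doob decomposition, which Graversen and Rao \cite{GrR} employed under finite energy.

\begin{proposition}\label{P:dual}
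A real process $X$ has finite innovation if and only if the sequence $[X,N]_n(T)$ is tight for every $N\in\HH$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma \ref{L:innov}. Conversely, assume that it holds. Fix $R$, let $\tau=\inf\{t:|X_t|>R\}$ with $\inf\emptyset=\infty$, and set $Y=X\one_{[0,\tau[}$. The sums $[Y,N]_n(T)$ and $[X,N^\tau]_n(T)$ differ in at most one term, hence by at most $8X^*N^*$. So $[Y,N]_n(T)$ is tight for every $N\in\HH$.

For $\pi_n=(t_i)$, put $Z^n_{t_i}=\E[Y_{t_{i+1}}|\F_{t_i}]$ and $e_i=Y_{t_{i+1}}-Z^n_{t_i}$. Then $|e_i|\le2R$. By \eqref{fubini}, the random variable
\[
B_n(N)=\sum_ie_i(N_{t_{i+1}}-N_{t_i})
\]
differs from $[Y,N]_n(T)$ by at most $2R\|N\|$ in $L^2$. Hence it is tight. Given $\eta>0$, Lemma \ref{L:baire} provides $\lambda$ such that $\P(|B_n(N)|>\lambda\|N\|)\le\eta$ for all $n$ and $N$.

Choose $a>\lambda(a+4R^2)^{1/2}$. For a given $n$, let $\kappa$ be the first index with $\sum_{i\le\kappa}e_i^2>a$, or the last index if there is none. Set $N_t=\E[\sum_{i\le\kappa}e_i|\F_t]$. Since $\{i\le\kappa\}\in\F_{t_i}$, we have $N_{t_{i+1}}-N_{t_i}=e_i\one_{\{i\le\kappa\}}$. Consequently
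\[
B_n(N)=\sum_{i\le\kappa}e_i^2,\qquad\|N\|^2\le a+4R^2 .
\]
It follows that $\P(V_n(Y,Z^n)>a)=\P(B_n(N)>a)\le\eta$. Finally $Y=X$ on $\{X^*\le R\}$, and $R$ is arbitrary.
\end{proof}

\begin{theorem}\label{T:free}
Assume that every purely discontinuous local martingale has finite variation. Then, in framework {\rm(D)}, every weak Dirichlet process has finite innovation. Consequently the chain rule \eqref{chain} holds for every $\R^d$-valued weak Dirichlet process and every $F\in C^{0,1}$.
\end{theorem}

\begin{proof}
Decompose $N\in\HH$ as $N^c+N^d$. Then $[X,N^c]_n(T)$ converges in probability because $X$ is weak Dirichlet, and $[X,N^d]_n(T)$ converges by \eqref{fv}. Apply Proposition \ref{P:dual} to each coordinate, and then Theorem \ref{T:innov}.
\end{proof}

The assumption holds whenever each local martingale has finitely many jumps on $[0,T]$. Indeed, the sum of the absolute values of the jumps is then locally integrable, so a purely discontinuous local martingale is the compensated sum of its jumps.

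\begin{theorem}\label{T:levy}
Let $(\F_t)$ be the augmented filtration of an $\R^l$-valued L\'evy process with Gaussian covariance matrix $Q$ and L\'evy measure $\Pi$. Consider framework {\rm(D)} with any sequence $(\pi_n)$. All weak Dirichlet processes are stable if and only if $Q=0$ or $\Pi$ is finite. In the remaining case there is a bounded continuous orthogonal process $X$, with $X_0=0$, such that $X^2$ is not weak Dirichlet.
\end{theorem}

\begin{proof}
Every local martingale is the sum of a constant, an integral with respect to the Gaussian part, and an integral with respect to the compensated Poisson measure \cite[Theorem III.4.34]{JS}. If $Q=0$, continuous local martingales are constant, and all processes are orthogonal. If $\Pi$ is finite, Theorem \ref{T:free} applies.

Suppose now that $Q\ne0$ and that $\Pi$ is infinite. The Gaussian part provides a real standard Brownian motion $W$.

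\medskip
\emph{Step 1: construction.} For each $k\ge1$, choose $n_k$ so large that $]2^{-k}T,2^{1-k}T[$ contains a family $\mathcal B_k$ of $k^6$ disjoint blocks $B=[a,c]$, each made of two consecutive intervals $[a,b]$ and $[b,c]$ of $\pi_{n_k}$. For each block pick $a<a_1<a_2<b$, and define the following objects.
\begin{itemize}
\item The Gaussian variable $G_B=(W_{a_1}-W_a)/\sqrt{a_1-a}$.
\item A set $E_B\subset\,]a_1,a_2]\times\R^l$ of measure $\log2$ for $dt\,\Pi(dx)$. It exists because $\Pi$ is infinite.
\item The variable $\xi_B$, equal to $1$ if the Poisson measure has no point in $E_B$, and to $-1$ otherwise. It is centered and independent of $\F_{a_1}$.
\item The tent function $\varphi_B$, which vanishes outside $]a_2,c[$ and equals $1$ at $b$.
\end{itemize}
Set
\[
X_t=\sum_{k\ge1}\frac1k\sum_{B\in\mathcal B_k}\xi_B\one_{\{G_B>0\}}\varphi_B(t).
\]
This process is adapted and bounded by $1$, and $X_0=0$. Its possible paths form an equicontinuous family, so they have a deterministic modulus of continuity $w_0$.

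\medskip
\emph{Step 2: $X$ is orthogonal.} The martingale $u\mapsto\E[\xi_B\one_{\{G_B>0\}}|\F_u]$ vanishes up to time $a_1$, and equals $\one_{\{G_B>0\}}\E[\xi_B|\F_u]$ afterwards. It has finite variation. Indeed, $\P(\xi_B=1|\F_u)$ is a deterministic monotone function multiplied by the indicator that no point has fallen in $E_B$ up to time $u$.

Hence, for each $t$, the bounded martingale $u\mapsto\E[X_t|\F_u]$ has finite variation. For $N\in\HH^c$ and $s<t$ this gives
\[
\E[(X_t-X_s)(N_t-N_s)|\F_s]=0 .
\]
So $[X,N]_n$, restricted to $\pi_n$, is a martingale. Its $L^2$ norm is at most $w_0(\eps)\|N\|$, where $\eps$ is the mesh. Between two points of $\pi_n$ it moves by at most $w_0(\eps)w(N,\eps)$. Doob's inequality now gives $[X,N]=0$.

\medskip
\emph{Step 3: $X^2$ is not weak Dirichlet.} Let $N^k\in\HH^c$ have terminal value $k^{-3}\sum_{B\in\mathcal B_k}G_B$, so that $\|N^k\|=1$. It moves only on the intervals $[a,a_1]$ of the blocks in $\mathcal B_k$. For these blocks $X_a=0$ and $X_b^2=k^{-2}\one_{\{G_B>0\}}$. Thus
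\[
[X^2,N^k]_{n_k}(T)=k\cdot\frac1{k^6}\sum_{B\in\mathcal B_k}G_B^+ ,
\]
which tends to infinity in probability by the law of large numbers. By Lemma \ref{L:baire}, there is $N\in\HH^c$ for which $[X^2,N]_n(T)$ is not tight.
\end{proof}

\begin{remark}
The process just constructed also serves for the definitions of \cite{CJMS}, where covariations are limits in probability at each fixed time. Since $|X|\le1$, the square may be replaced by a smooth function with bounded derivative. Thus Theorem 3.3 of the arXiv version of \cite{CJMS} needs an additional hypothesis. Theorems \ref{T:innov} and \ref{T:free} provide such hypotheses for u.c.p.\ covariations, on the process and on the filtration respectively.
\end{remark}

\section{The case of Gaussian Volterra processes}\label{S:gauss}

We now work in framework (R). Let $W$ be a real $(\F_t)$-Brownian motion, and let $K$ be a deterministic Borel kernel with $K(t,\cdot)\in L^2([0,t])$ for every $t$. We assume that
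\[
X_t=\int_0^tK(t,u)\,dW_u
\]
has continuous paths. Then
\[
v(\eps):=\sup_t\int_{(t-\eps)^+}^tK(t,u)^2\,du\le\sup_{|t-s|\le\eps}\E(X_t-X_s)^2\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, the formula
\[
K_\eps g(u)=\frac1\eps\int_u^{(u+\eps)\wedge T}K(t,u)\,g(t)\,dt
\]
defines a bounded operator from $C([0,T])$ to $L^2([0,T])$. We denote its norm by $\|K_\eps\|$.

If $N$ is a continuous local martingale, the Kunita--Watanabe decomposition gives $d\langle W,N\rangle_u=H_u\,du$ with $\int_0^TH_u^2\,du\le\langle N\rangle_T$.

\begin{lemma}\label{L:gauss}
Let $F\in C^{0,1}$ satisfy $|\partial_xF|\le L$, and set $\gamma_t=\partial_xF(t,X_t)$. For $N$ and $H$ as above,
\[
[F(\cdot,X),N]_\eps-\int_0^\cdot H_u\,\E[K_\eps\gamma(u)|\F_u]\,du\longrightarrow0\qquad\text{u.c.p.}
\]
\end{lemma}

\begin{proof}
By stopping, we may assume that $N-N_0$ and $\langle N\rangle$ are bounded. Let $Y=F(\cdot,X)$. The Clark--Ocone formula \cite[Proposition 1.3.14]{Nu} gives
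\[
Y_t=\E Y_t+\int_0^ta(t,u)\,dW_u,\qquad a(t,u)=K(t,u)\,\E[\gamma_t|\F_u].
\]
We use jointly measurable versions. Conditioning on $\F_u$ or on the past of $W$ is the same here, because the future increments of $W$ are independent of $\F_u$. It follows that the $\F_{s'}$-measurable variable
\[
D_s=(Y_{s'}-Y_s)(N_{s'}-N_s)-\int_s^{s'}a(s',u)H_u\,du
\]
satisfies $\E[D_s|\F_s]=0$.

The measure $m_\eps$ is the average over $\theta\in[0,1[$ of the counting measures of the grids $s_i=\eps(\theta+i)$, $i\ge0$, restricted to $[0,T[$. On each grid the $D_{s_i}$ are martingale differences, and
\[
\E\sum_iD_{s_i}^2\le2\,\E\Big[w(Y,\eps)^2\sum_i(N_{s_i'}-N_{s_i})^2\Big]+2L^2v(\eps)\,\E\langle N\rangle_T .
\]
The right side tends to $0$ uniformly in $\theta$. Indeed, $w(Y,\eps)\to0$ in $L^4$, since $X^*$ has all moments, and the sum is bounded in $L^2$ by Burkholder's inequality. Doob's inequality and averaging over $\theta$ show that $\sup_t|\int D_s\one_{\{s'\le t\}}m_\eps(ds)|\to0$ in $L^2$.

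By \eqref{cover}, the incomplete intervals, those with $s<t<s'$, contribute at most
\[
w(Y,\eps)w(N,\eps)+L\big(v(\eps)\langle N\rangle_T\big)^{1/2}.
\]
Hence
\[
[Y,N]_\eps-\int_0^\cdot H_ua_\eps(u)\,du\to0\quad\text{u.c.p.},\qquad
a_\eps(u):=\int a(s',u)\one_{\{s<u\le s'\}}\,m_\eps(ds).
\]
For $\eps\le u\le T-\eps$ we have $a_\eps(u)=\E[K_\eps\gamma(u)|\F_u]$. On an interval of length $\eps$, each of these two functions has $L^2$ norm at most $L(2v(\eps))^{1/2}$, by the Cauchy--Schwarz inequality. So the two end intervals are negligible.
\end{proof}

\begin{theorem}\label{T:gauss}
The process $X$ is weak Dirichlet if and only if $K_\eps1$ converges weakly in $L^2([0,T])$. If $\kappa$ is the limit, then $X^c=\int_0^\cdot\kappa\,dW$, and the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is stable.
\item[(ii)] $gX$ is weak Dirichlet for every deterministic $g\in C([0,T])$.
\item[(iii)] $\limsup_{\eps\to0}\|K_\eps\|<\infty$.
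\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $gX$ is weak Dirichlet. Apply Lemma \ref{L:gauss} with $F(t,x)=g(t)x$ and $N=\int_0^\cdot H\,dW$, where $H\in L^2([0,T])$ is deterministic. It shows that $\int_0^TH\,K_\eps g\,du$ converges. So $K_\eps g$ converges weakly. For $g=1$ this proves the necessity in the first assertion. By the Banach--Steinhaus theorem, it also proves that (ii) implies (iii).

Conversely, suppose that $K_\eps1\to\kappa$ weakly. Let $N\in\HH^c$ and $\eps_n\to0$. For almost every path, the functions $\int_0^\cdot H\,K_{\eps_n}1\,du$ converge pointwise to $\int_0^\cdot H\kappa\,du$. They are equicontinuous, since $(K_{\eps_n}1)$ is bounded in $L^2$, so the convergence is uniform. Lemma \ref{L:gauss} gives $[X,N]=\int_0^\cdot H\kappa\,du$, which proves the first assertion and identifies $X^c$.

Clearly (i) implies (ii). Finally, assume (iii), and let $F\in C_b^{0,1}$ and $N\in\HH^c$. The paths of $\gamma$ are continuous and bounded by $\|F\|$. By the Cauchy--Schwarz and Jensen inequalities,
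\[
\E\Big|\int_0^TH_u\,\E[K_\eps\gamma(u)|\F_u]\,du\Big|\le\|N\|\,\big(\E\|K_\eps\gamma\|_{L^2}^2\big)^{1/2}\le\|N\|\,\|K_\eps\|\,\|F\| .
\]
So $[F(\cdot,X),N]_\eps(T)$ is tight by Lemma \ref{L:gauss}, and $X$ is stable by Theorem \ref{T:main}.
\end{proof}

\begin{corollary}\label{C:conv}
Suppose that $K(t,u)=k(t-u)$, and set $\widehat k_\eps(\xi)=\eps^{-1}\int_0^\eps k(r)e^{i\xi r}\,dr$. Then $X$ is weak Dirichlet if and only if $\widehat k_\eps(0)$ has a finite limit. In that case $X$ is stable if and only if
\[
\limsup_{\eps\to0}\ \sup_{\xi\in\R}|\widehat k_\eps(\xi)|<\infty .
\]
\end{corollary}

\begin{proof}
For $g(t)=e^{i\xi t}$ we have $K_\eps g=\widehat k_\eps(\xi)g$ on $[0,T-\eps]$. The norm of $K_\eps1$ in $L^2([T-\eps,T])$ tends to $0$, so the first assertion follows by taking $\xi=0$. The same identity gives
\[
\sqrt{T-\eps}\,\sup_\xi|\widehat k_\eps(\xi)|\le2\|K_\eps\| .
\]
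On the other hand, $K_\eps g$ is the restriction of a convolution with $g\one_{[0,T]}$, and Plancherel's theorem gives $\|K_\eps\|\le\sqrt T\sup_\xi|\widehat k_\eps(\xi)|$.
\end{proof}

\begin{proposition}\label{P:chirp}
Let $k(r)=r^{-\alpha}\sin(r^{-\beta})$, with $0<\alpha<1/2$ and $\beta>0$. The process $X_t=\int_0^tk(t-u)\,dW_u$ has a continuous version, with the following properties.
\begin{itemize}
\item[(i)] It is weak Dirichlet if and only if $\beta>\alpha$, and it is then orthogonal.
\item[(ii)] It is stable if and only if $\beta\ge2\alpha$.
\item[(iii)] It does not have finite innovation, either in {\rm(R)} or in {\rm(D)}.
\end{itemize}
\end{proposition}

The proof is given in the Appendix.

\begin{remark}
The range $\beta\ge2\alpha$ shows that Theorem \ref{T:main} applies beyond finite innovation. In the range $\alpha<\beta<2\alpha$ the chain rule fails, although the predictor $\E[X_{s'}|\F_s]$ has mean error $O(\eps^{-2\alpha})$. Since $\alpha$ can be arbitrarily small, Theorem \ref{T:innov} allows no power growth of $V_\eps$. The same range shows that Theorem \ref{T:free} has no analogue in (R).

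Finally, take the Brownian filtration and $\beta>\alpha$. Then $X$ is orthogonal in the sense of regularization. By (iii) and Theorem \ref{T:free}, it is not weak Dirichlet along any sequence of subdivisions.
\end{remark}

\appendix
\section{Estimates for the oscillating kernel}

We prove Proposition \ref{P:chirp}. The constants $c,C>0$ depend only on $\alpha$, $\beta$ and $T$, and $\eps$ is small.

\medskip
\emph{Continuity.} We have $|k(r)|\le r^{-\alpha}$ and $|k'(r)|\le Cr^{-\alpha-\beta-1}$. Using the first bound for $r\le\eps^{1/(1+\beta)}$ and the second for larger $r$, we get
\[
\E(X_{t+\eps}-X_t)^2=\int_0^\eps k(r)^2\,dr+\int_0^t\big(k(r+\eps)-k(r)\big)^2dr\le C\eps^{(1-2\alpha)/(1+\beta)} .
\]
Since $X$ is Gaussian, Kolmogorov's criterion applies.

\medskip
\emph{Proof of (i).} Since $\sin(r^{-\beta})\,dr=\beta^{-1}r^{1+\beta}\,d\cos(r^{-\beta})$, two integrations by parts give
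\[
\widehat k_\eps(0)=\beta^{-1}\eps^{\beta-\alpha}\big(\cos(\eps^{-\beta})+O(\eps^\beta)\big).
\]
This converges exactly when $\beta>\alpha$, and the limit is then $0$. We apply Corollary \ref{C:conv} and Theorem \ref{T:gauss}. For later use, writing $2\sin^2x=1-\cos2x$ and integrating by parts in the same way gives
\begin{equation}\label{variance}
\sigma^2(\eps):=\int_0^\eps k(r)^2\,dr\sim\frac{\eps^{1-2\alpha}}{2(1-2\alpha)} .
\end{equation}

\medskip
\emph{Proof of (ii).} By (i) and Corollary \ref{C:conv}, it suffices to show that
\begin{equation}\label{twosided}
c\,\eps^{\beta/2-\alpha}\le\sup_\xi|\widehat k_\eps(\xi)|\le C\,\eps^{\beta/2-\alpha}.
\end{equation}
On $[a,2a]$, the second derivative of the phase $\xi r\pm r^{-\beta}$ has absolute value at least $ca^{-\beta-2}$. Van der Corput's lemma \cite[Section VIII.1.2]{St} gives, uniformly in $\xi$,
\[
\Big|\int_a^{2a}k(r)e^{i\xi r}\,dr\Big|\le Ca^{1+\beta/2-\alpha}.
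\]
Summing over $a=2^{-j}\eps$, $j\ge1$, proves the upper bound in \eqref{twosided}.

For the lower bound, fix a smooth function $\psi$, supported in $]1/4,1[$ and equal to $1$ on $[1/2,3/4]$. Set $f=k\,\psi(\cdot/\eps)$. The Fourier transform of $\psi(\cdot/\eps)$ has $L^1$ norm independent of $\eps$, so
\[
\sup|\widehat f|\le C\eps\sup|\widehat k_\eps| .
\]
By \eqref{variance} we have $\|f\|_{L^2}^2\ge c\,\eps^{1-2\alpha}$, while $\|f'\|_{L^2}^2\le C\eps^{-1-2\alpha-2\beta}$. For every $\Lambda>0$, Plancherel's theorem yields
\[
\|f\|_{L^2}^2\le\frac\Lambda\pi\sup|\widehat f|^2+\Lambda^{-2}\|f'\|_{L^2}^2 .
\]
Take $\Lambda$ to be a large constant times $\eps^{-1-\beta}$, so that the last term is at most half of the left side. Then $\sup|\widehat f|^2\ge c\,\eps^{2+\beta-2\alpha}$, which gives the lower bound.

\medskip
\emph{Proof of (iii).} Let $Z$ be any predictor. Given $\F_s$, the variable $X_{s'}$ is Gaussian with variance $\sigma^2(s'-s)$. So the event $E_s=\{|X_{s'}-Z_s|\ge\sigma(s'-s)/2\}$ has probability at least $1/2$. Set
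\[
\Sigma_\eps=\int\sigma^2(s'-s)\,m_\eps(ds),\qquad\zeta_\eps=\int\one_{E_s}\,\sigma^2(s'-s)\,m_\eps(ds).
\]
Then $0\le\zeta_\eps\le\Sigma_\eps$ and $\E\zeta_\eps\ge\Sigma_\eps/2$, so that $\P(\zeta_\eps\ge\Sigma_\eps/4)\ge1/4$. Since $V_\eps(X,Z)\ge\zeta_\eps/4$, we obtain
\[
\P\big(V_\eps(X,Z)\ge\Sigma_\eps/16\big)\ge\tfrac14 .
\]
By \eqref{variance}, $\Sigma_\eps\ge c\,\eps^{-2\alpha}$ in both frameworks. Hence $X$ does not have finite innovation.\qed

\end{document}
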